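\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\partial^{\operatorname{osc}}}
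\newcommand{\mov}{\partial^{\operatorname{mov}}}
\newcommand{\Lp}{{\Ld^p(\Omega)}}
\newcommand{\Hm}{{\dot H^{-1}}}
\newcommand{\lb}{\langle\ell\rangle}
\newcommand{\Hd}{\textup{(H$_\delta$)}}
\newcommand{\Mix}{\textup{(Mix$^+$)}}
\newcommand{\Hyp}{\textup{(Hyp$^+$)}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Velocity fluctuations in sedimentation]{Velocity fluctuations in sedimentation\\
without large-scale regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Gloria proved the Caflisch--Luke bound on the velocity
fluctuations of a random suspension of rigid particles settling in a Stokes
fluid, and showed that hyperuniformity lowers the critical dimension from four
to two. Their proof depends on an annealed Calder\'on--Zygmund theory, which is
derived from quantitative homogenization. We give a short, self-contained proof
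of their theorem, under the same assumptions, for all moments and with the same
rates. It uses no correctors and no large-scale regularity. The main idea is to
compare the flow with the one that an independent Gaussian force drives through
the same suspension. The part of that flow which is hard to estimate by PDE
methods is a Fourier multiplier applied to the noise.

\bigskip\noindent
{\sc MSC-class:} 35R60; 76D07; 76M50; 60G55.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
A particle that falls through a viscous fluid is carried along by the flow that
all the other particles produce. For disordered positions in a
three-dimensional tank, Caflisch and Luke~\cite{CL} predicted that the variance
of its velocity grows linearly with the size of the tank. Koch and
Shaqfeh~\cite{KS} predicted that it stays bounded when large-scale density
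fluctuations are suppressed, a property now called hyperuniformity~\cite{TS}.
The corresponding upper bounds for the full many-body problem, with no
diluteness assumption, were proved by Duerinckx and
Gloria~\cite[Theorem~2]{DG}. This paper gives a simpler proof of that theorem.
We keep their general scheme, a sensitivity estimate followed by a buckling
argument, and change three things.
\begin{enumerate}[\quad$\bullet$]
\item \emph{Gaussian comparison:} The effect of adding a particle is governed by
a dual solution $v$, and the difficulty is to bound $v$ itself, rather than
$\nabla v$, in $\Ld^2$. In~\cite{DG} this is done by the non-perturbative
annealed regularity theory of the companion paper~\cite{DGq}. We obtain the
bound by pairing $v$ with an independent white noise and conditioning in two
different ways. The only estimates needed are those that the rest of the proof
requires anyway.
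\smallskip
\item \emph{Alternating projections:} A perturbative annealed estimate, also
imported from~\cite{DGq} in~\cite{DG}, is still needed. We prove it in a few
lines by writing the solution operator as a geometrically convergent series and
interpolating.
\smallskip
\item \emph{Extended stress:} We encode rigidity by a square-integrable stress
inside the particles. The sensitivity estimate then follows from two
identities, with no boundary integrals and no pressure estimates. The buckling
argument needs only Caccioppoli's inequality, and not Gehring's lemma.
\end{enumerate}
The analytic results that we quote concern constant-coefficient operators and
are listed in Section~\ref{sec:tools}. No result of~\cite{DG,DGq} is used.

\subsection{Discussion of the model}\label{sec:model}
The tank is the torus $Q_L=(-\frac L2,\frac L2]^d$. Given a finite set
$\Pc_L=\{x_n\}_n\subset Q_L$, the particles are the unit balls $I_n=B(x_n)$. We
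set $\Ic_L=\bigcup_nI_n$, $\lambda_L=L^{-d}|\Ic_L|$, and
$\alpha_L=\lambda_L/(1-\lambda_L)$. Under gravity $e\in\R^d$, the velocity
$\phi_L$ is the periodic solution with $\int_{Q_L}\phi_L=0$ of
\begin{equation}\label{eq:model}
\left\{\begin{array}{ll}
-\triangle\phi_L+\nabla\Pi_L=-\alpha_Le,\quad\Div\phi_L=0,
 &\text{in $Q_L\setminus\Ic_L$},\\
\D(\phi_L)=0,&\text{in $\Ic_L$},\\
e|I_n|+\int_{\partial I_n}\sigma(\phi_L,\Pi_L)\nu=0,&\text{for all $n$},\\
\int_{\partial I_n}\Theta\nu\cdot\sigma(\phi_L,\Pi_L)\nu=0,
 &\text{for all $n$ and all skew-symmetric $\Theta$}.
\end{array}\right.
\end{equation}
Here $\D(\phi)$ is the symmetric part of $\nabla\phi$,
$\sigma(\phi,\Pi)=2\D(\phi)-\Pi\Id$, and $\nu$ is the outer normal of $I_n$.
Particle $n$ moves with velocity $V_n=\fint_{I_n}\phi_L$.

We work with the weak form of~\eqref{eq:model}. Define
\[
V=\Big\{\zeta\in H^1_{\rm per}(Q_L)^d:\ \Div\zeta=0,\ \int_{Q_L}\zeta=0\Big\},
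\qquad W=\{\zeta\in V:\ \D(\zeta)=0\text{ in }\Ic_L\}.
\]
For $f\in\Ld^2(Q_L)^d$, let $Gf$ be the element of $W$ such that
\begin{equation}\label{eq:G}
\int_{Q_L}\nabla Gf:\nabla\zeta=\int_{Q_L}f\cdot\zeta
\qquad\text{for all }\zeta\in W.
\end{equation}
Testing~\eqref{eq:model} with $\zeta\in W$, and using that
$2\int\D(\phi_L):\D(\zeta)=\int\nabla\phi_L:\nabla\zeta$, gives
\begin{equation}\label{eq:u}
\phi_L=(1-\lambda_L)^{-1}u,\qquad u:=G(\one_{\Ic_L}e).
\end{equation}
Let $P$ be the orthogonal projection of $\Ld^2(Q_L)^{d\times d}$ onto
$\nabla W$. The \emph{dual solution} associated with a matrix field $g$ is the
element $v_g\in W$ with $\nabla v_g=Pg$. It satisfies
\begin{equation}\label{eq:dual}
\|\nabla v_g\|_{\Ld^2(Q_L)}\le\|g\|_{\Ld^2(Q_L)},\qquad
\int_{Q_L}g:\nabla Gf=\int_{Q_L}v_g\cdot f.
\end{equation}

\subsection{Relation to previous works}
Gloria~\cite{Gl} proved the Caflisch--Luke bound for a dilute scalar model. For
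the system~\eqref{eq:model} outside the dilute regime, the only earlier proof
known to us is that of~\cite{DG,DGq}. It passes through corrector estimates,
large-scale Schauder theory, and annealed Calder\'on--Zygmund estimates of the
kind introduced in~\cite{DO}. The recent paper~\cite{DGb} concerns the mean
settling speed and Batchelor's formula.

Several of our ingredients have known sources. The split of the sensitivity
into a linear and a nonlinear response, and the duality argument for the
latter, come from~\cite{DG}; see also~\cite{JO}. Stresses extended into the
particles appear in~\cite{Du,DGq}. Closing a buckling argument with Widman's
hole-filling is done in~\cite{GNO,FN}. Luke~\cite{Lu} interpreted the method of
reflections through orthogonal projections, and H\"ofer~\cite{Ho} proved that a
relaxed version converges geometrically under a hardcore condition.
Lemma~\ref{lem:meyers} combines a variant of this with the interpolation
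argument of Meyers~\cite{Me}; see~\cite{JO} for annealed estimates of this type
for elliptic equations. The passage from variances to higher moments follows
the usual argument, as in~\cite{DG1}. It is well known that averaged solution
operators are Fourier multipliers, see e.g.~\cite{CS}, and stationarity alone
is used in~\cite{CGO} to bound Green's functions of elliptic systems in mean
square. What we have not found elsewhere is the use of an independent Gaussian
force to turn this multiplier bound into a bound on all moments of
$\|v_g\|_{\Ld^2}$.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item The constants in $C$ and $\lesssim$ depend only on $d$, on $\delta$ and
$\pi$ from the assumptions below, and on the indicated subscripts. They never
depend on $L$. We set $\langle r\rangle=(1+r^2)^{1/2}$.
\item Functions and sets on $Q_L$ are extended periodically. Integrals without a
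domain are over $Q_L$, and $\|\cdot\|$ is the norm of $\Ld^2(Q_L)$.
\item $B_r(x)$ is the Euclidean ball, $B(x)=B_1(x)$, $B_r=B_r(0)$, and $B=B_1$.
We set $[h]_r(x)=\|h\|_{\Ld^2(B_r(x))}$. For $r\le L/2$ we write $\chi_r$ for
the periodization of $|B_r|^{-1}\one_{B_r}$, and $\chi=\chi_1$.
\item For $k\in\frac{2\pi}L\Z^d$ we set $\hat h(k)=\int h(x)\exp(-ik\cdot x)dx$,
and $\|h\|_{\dot H^{-j}}^2=L^{-d}\sum_{k\ne0}|k|^{-2j}|\hat h(k)|^2$.
\end{enumerate}

\section{Main results}

\subsection{Assumptions}
These are the assumptions of~\cite{DG}. Fix $\delta>0$; we may take
$\delta\le1$. A configuration is called \emph{admissible} if the balls
$I_n^+=B_{1+\delta}(x_n)$, including their periodic copies, are disjoint.

\medskip\noindent
{\bf Assumption \Hd.}
{\it For each $L\ge1$, the point process $\Pc_L$ is almost surely admissible,
and its law is invariant under the translations of the torus. As
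$L\uparrow\infty$, $\Pc_L$ converges locally, almost surely, to a stationary
ergodic point process $\Pc$ on $\R^d$.}

\medskip
For a functional $Y$ of the configuration, let $\osc_{\ell,x}Y$ be the
essential oscillation of $Y$ over the admissible configurations that agree with
$\Pc_L$ outside $B_\ell(x)+L\Z^d$. Let $\mov_{\ell,x}Y$ be its essential
oscillation over those that also have the same number of points as $\Pc_L$. In
the next two assumptions, $\pi:\R^+\to\R^+$ is a non-increasing function,
independent of $L$, such that $\pi(\ell)\le C_q\lb^{-q}$ for all $q$.

\medskip\noindent
{\bf Assumption \Mix.}
{\it For all $L\ge1$ and all measurable $Y=Y(\Pc_L)$,}
\[
\Var[Y]\le\E\int_0^L\int_{Q_L}\big(\osc_{\ell,x}Y\big)^2dx\,
\lb^{-d}\pi(\ell)\,d\ell.
\]

\noindent
{\bf Assumption \Hyp.}
{\it For all $L\ge1$ and all measurable $Y=Y(\Pc_L)$,}
\[
\Var[Y]\le\E\int_0^L\int_{Q_L}
\big(\mov_{\ell,x}Y+L^{-1}\osc_{\ell,x}Y\big)^2dx\,\lb^{-d}\pi(\ell)\,d\ell.
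\]

\subsection{Velocity fluctuations}
Let $\Ic$ be the union of the unit balls centered at the points of $\Pc$, and
let $\lambda=\E[\one_\Ic]$. An \emph{infinite-volume solution} is a pair
$(\phi,\Pi)$, measurable with respect to $\Pc$, with the following two
properties. It solves~\eqref{eq:model} almost surely, with $Q_L,\Ic_L,\alpha_L$
replaced by $\R^d,\Ic,\frac\lambda{1-\lambda}$. The fields $\nabla\phi$ and
$\Pi\one_{\R^d\setminus\Ic}$ are stationary and centered, with finite second
moments.

\begin{theor}[Velocity fluctuations]\label{th:main}
Assume \Hd{} and one of the following:
\begin{enumerate}[\rm(i)]
\item \Mix{} holds and $d>2$, in which case we set $d_*=4$;
\item \Hyp{} holds and $d\ge1$, in which case we set $d_*=2$.
\end{enumerate}
Define
\[
\mu(r)=\begin{cases}
1,&d>d_*,\\ \log(2+r)^{1/2},&d=d_*,\\ \langle r\rangle^{1/2},&d=d_*-1.
\end{cases}
\]
Then, for all $L\ge1$, $1\le p<\infty$, and $x\in\R^d$,
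\begin{gather}
\|\nabla\phi_L(x)\|_\Lp\lesssim_p|e|,\label{eq:grad}\\
\Big\|\phi_L(x)-\fint_B\phi_L\Big\|_\Lp\lesssim_p|e|\,\mu(|x|),\qquad
\|\phi_L(x)\|_\Lp\lesssim_p|e|\,\mu(L).\label{eq:vel}
\end{gather}
For all deterministic $g\in\Ld^2(Q_L)^{d\times d}$,
\begin{equation}\label{eq:scaling}
\Big\|\int g:\nabla\phi_L\Big\|_\Lp\lesssim_p|e|\times
\begin{cases}\|g\|+\|g\|_\Hm&\text{in case \rm(i)},\\
\|g\|&\text{in case \rm(ii)}.\end{cases}
\end{equation}
If $d>d_*$, there is exactly one infinite-volume solution for which $\phi$
itself is stationary and centered. It has moments of all orders, and the
velocity of any other infinite-volume solution differs from $\phi$ by a random
constant.
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(a)]
\item In~\cite[Theorem~2]{DG} the bound by $\mu(|x|)$ is displayed for
$\phi_L(x)$. Under the normalization $\int\phi_L=0$, the law of $\phi_L(x)$ does
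not depend on $x$. For $d\le d_*$ that display is therefore to be read for the
anchored field $\phi_L-\fint_B\phi_L$, which is the quantity estimated in its
proof. We cover both normalizations in~\eqref{eq:vel}.
\item For the particle velocities, Jensen's inequality and the energy identity
give
\[
\qquad L^{-d}\,\E\sum_n|V_n|^p\lesssim_p|e|^p\mu(L)^p,\qquad
|B|\sum_ne\cdot V_n=(1-\lambda_L)\|\nabla\phi_L\|^2.
\]
Thus~\eqref{eq:grad} also controls the mean settling speed. That quantity is
treated under weaker assumptions in~\cite[Theorem~1]{DG} by an elementary energy
argument, which we do not revisit. Nor do we revisit the application to
homogenization in~\cite[Theorem~3]{DG}.
\end{enumerate}
\end{rems}

\subsection{Idea of the proof: the linear response}
Changing the particles near $x$ changes $\int g:\nabla u$ in two ways. The
weight changes, which contributes about $|v_g(x)|$. The rigidity constraint
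changes, which contributes about $|\nabla v_g(x)||\nabla u(x)|$. The first term
requires a bound on $\|v_g\|$, which the energy estimate does not provide
uniformly in $L$.

Now replace gravity by a white noise that is independent of the particles, and
call the resulting flow $w$. Given the particles, $\int g:\nabla w$ is Gaussian
with standard deviation $\|v_g\|$, so it suffices to estimate this random
variable. Given the noise, the force does not depend on the particles, so the
first of the two contributions is absent. What remains is the conditional mean,
a Gaussian with standard deviation $\|\E v_g\|$. By stationarity and
Plancherel's identity, this is at most $\|g\|_\Hm$.

\section{Velocity fluctuations}

This section proves~\eqref{eq:grad}--\eqref{eq:scaling}. If $d=1$ then
$V=\{0\}$, and if $L\le2$ there are no particles. In both cases $\phi_L=0$, so
we assume $d\ge2$ and $L>2$. By linearity we take $|e|=1$. The factor
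$(1-\lambda_L)^{-1}$ in~\eqref{eq:u} is constant in space and at most
$(1-(1+\delta)^{-d})^{-1}$. It is therefore enough to prove the estimates for
$u$.

\subsection{Structure of the proof}
Enlarge $\Omega$ so that it carries an $\R^d$-valued white noise $\Xi$ on the
torus, independent of $\Pc_L$, and set
\[
\xi=\chi*\Xi,\qquad w=G\xi.
\]
Then $\xi$ is a stationary Gaussian field with $\E|\xi(x)|^2=d/|B|$. For
deterministic $h$, the variable $\int h\cdot\xi$ is centered Gaussian with
variance $\|\chi*h\|^2$.

We treat the two flows together. From now on, $(z,f)$ stands for either
$(u,\one_{\Ic_L}e)$ or $(w,\xi)$. In both cases $z=Gf$, the triple
$(\Pc_L,f,z)$ is stationary, and $\|[f]_1(0)\|_\Lp\lesssim_p1$. Define
\[
M_p(z)=1+\|[\nabla z]_1(0)\|_\Lp.
\]
The energy estimate $\|\nabla z\|\lesssim L\|f\|$ gives the a priori bound
\begin{equation}\label{eq:apriori}
M_p(z)\lesssim_pL^{1+d/2}.
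\end{equation}
The first proposition bounds averages of $\nabla z$ in terms of $M_p(z)$.

\begin{prop}[Fluctuation scaling]\label{prop:sens}
There is $p_0=p_0(d,\delta)\ge4$ such that the following holds for all
$p_0\le p<\infty$ and all deterministic $g\in\Ld^2(Q_L)^{d\times d}$. In
case~{\rm(i)},
\begin{align}
\Big\|\int g:\nabla w-\E\Big[\int g:\nabla w\,\Big|\,\xi\Big]\Big\|_\Lp
&\lesssim_pM_p(w)\|g\|,\label{eq:sw}\\
\Big\|\int g:\nabla u\Big\|_\Lp
&\lesssim_pM_p(u)\|g\|+\E\big[\|v_g\|^p\big]^{1/p}.\label{eq:su}
\end{align}
In case~{\rm(ii)}, \eqref{eq:su} holds without its last term.
\end{prop}

The second proposition removes $M_p(z)$ from such bounds.

\begin{prop}[Buckling]\label{prop:buck}
Let $2\le p<\infty$ and $A\ge1$. If
\[
\Big\|\fint_{B_r}\nabla z\Big\|_\Lp\le A\big(1+r^{-d/2}M_p(z)\big)
\qquad\text{for all }1\le r\le L/2,
\]
then $M_p(z)\lesssim_{p,A}1$.
\end{prop}

We also need an elementary count of Fourier modes. The shell
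$\rho/2<|k|\le\rho$ contains at most $C(L\rho)^d$ points of $\frac{2\pi}L\Z^d$.
Hence, with $\rho$ running over the dyadic numbers in $[1/L,1]$,
\begin{equation}\label{eq:fourier}
\|h\|_{\dot H^{-j}}^2\lesssim\|h\|^2
+\sum_\rho\rho^{d-2j}\sup_{|k|\le\rho}|\hat h(k)|^2.
\end{equation}
In particular, for $1\le r\le L/2$,
\begin{equation}\label{eq:chi}
\|\chi_r\|\lesssim r^{-d/2},\qquad
\|\chi_r\|_\Hm\lesssim\begin{cases}1,&d>2,\\ \log(2+L)^{1/2},&d=2.\end{cases}
\end{equation}

\begin{proof}[Proof of~\eqref{eq:grad}--\eqref{eq:scaling}]
By Jensen's inequality we may assume $p\ge p_0$.

\step1 Gaussian comparison: proof that, in case~(i),
\begin{equation}\label{eq:key}
\E\big[\|v_g\|^p\big]^{1/p}\lesssim_p\|g\|+\|g\|_\Hm.
\end{equation}
The averaged operator $\E[P]$ is a contraction of $\Ld^2(Q_L)^{d\times d}$. By
stationarity it commutes with translations, so it acts on each Fourier mode by
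a matrix of norm at most one. Since $\E[v_g]$ has mean zero and gradient
$\E[P]g$,
\begin{equation}\label{eq:mult}
\|\E[v_g]\|=\|\E[P]g\|_\Hm\le\|g\|_\Hm.
\end{equation}
Set $Y=\int g:\nabla w$. By~\eqref{eq:dual} we have $Y=\int v_g\cdot\xi$, and
$v_g$ is independent of $\xi$.

First condition on $\xi$. The variable $\E[Y|\xi]=\int\E[v_g]\cdot\xi$ is
centered Gaussian with standard deviation at most $\|\E[v_g]\|$.
Thus~\eqref{eq:sw} and~\eqref{eq:mult} give
\begin{equation}\label{eq:Y}
\|Y\|_\Lp\lesssim_pM_p(w)\|g\|+\|g\|_\Hm.
\end{equation}
Take for $g$ the product of $\chi_r$ and a constant matrix. By~\eqref{eq:chi},
the hypothesis of Proposition~\ref{prop:buck} holds for $w$. Hence
$M_p(w)\lesssim_p1$, and~\eqref{eq:Y} becomes
$\|Y\|_\Lp\lesssim_p\|g\|+\|g\|_\Hm$ for every $g$.

Now condition on $\Pc_L$ instead. Then $Y$ is centered Gaussian with standard
deviation $\|\chi*v_g\|$, so that $\E\|\chi*v_g\|^p\le\E|Y|^p$. As
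$\|v_g-\chi*v_g\|\le\|\nabla v_g\|\le\|g\|$, this proves~\eqref{eq:key}.

\step2 Proof of~\eqref{eq:grad} and~\eqref{eq:scaling}.\\
Proposition~\ref{prop:sens} and~\eqref{eq:key} give
\[
\Big\|\int g:\nabla u\Big\|_\Lp\lesssim_pM_p(u)\|g\|+\|g\|_\Hm,
\]
where the last term is absent in case~(ii). As in Step~1,
Proposition~\ref{prop:buck} yields $M_p(u)\lesssim_p1$,
and~\eqref{eq:scaling} follows.

To pass to pointwise values, we use that
\begin{equation}\label{eq:loc}
\|\nabla u\|_{\Ld^\infty(B(x))}\lesssim[\nabla u]_5(x).
\end{equation}
Indeed, $\nabla u$ is constant in each particle, and $u$ solves the homogeneous
Stokes equation locally in the fluid. At fluid points within distance
$\delta/2$ of a particle, apply the boundary estimate in~(T2) below to $u$
minus the rigid motion of that particle. At the other fluid points, apply the
interior estimate. By stationarity, the right-hand side of~\eqref{eq:loc} is
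bounded in $\Ld^p(\Omega)$ by $CM_p(u)$. This proves~\eqref{eq:grad}, and also
$\|u(x)-\fint_{B(x)}u\|_\Lp\lesssim_p1$.

\step3 Proof of~\eqref{eq:vel}.\\
Let $h=\chi(\cdot-x)-\chi$. For a unit vector $y$, let
$g=y\otimes\nabla(-\triangle)^{-1}h$. Then
\[
\int g:\nabla u=y\cdot\Big(\fint_{B(x)}u-\fint_Bu\Big),\qquad
\|g\|=\|h\|_\Hm,\qquad\|g\|_\Hm=\|h\|_{\dot H^{-2}}.
\]
We have $\|h\|\lesssim1$ and $|\hat h(k)|\lesssim\min(1,|k||x|)$.
By~\eqref{eq:scaling} for $u$ and~\eqref{eq:fourier}, in both cases,
\[
\Big\|\fint_{B(x)}u-\fint_Bu\Big\|_\Lp^2
\lesssim_p1+\sum_\rho\rho^{d-d_*}\min(1,\rho|x|)^2\lesssim\mu(|x|)^2.
\]
With the last bound of Step~2, this gives the first estimate in~\eqref{eq:vel}.
Averaging it over $x\in Q_L$ and using $\int u=0$, we find
$\|\fint_Bu\|_\Lp\lesssim_p\mu(L)$. Thus $\|u(0)\|_\Lp\lesssim_p\mu(L)$, and the
second estimate follows by stationarity.
\end{proof}

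\subsection{Preliminaries}\label{sec:tools}
Besides the inequalities of Korn, Poincar\'e and Sobolev, we use three
classical facts.
\begin{enumerate}[(T1)]
\item \emph{Bogovskii's operator} \cite[Section~III.3]{Ga}. On an annulus
$A\subset\R^d$ with $d\ge2$, every $h\in\Ld^2(A)$ with mean zero is the
divergence of some $\zeta\in H^1_0(A)^d$, depending linearly on $h$, such that
$\|\nabla\zeta\|_{\Ld^2(A)}\le C\|h\|_{\Ld^2(A)}$. The constant depends only on
$d$ and on the ratio of the radii.
\item \emph{Local Stokes regularity} \cite[Sections~IV.4--IV.5]{Ga}. An $H^1$
solution $\zeta$ of the homogeneous Stokes equation in $B_r$ is smooth, and
$\sup_{B_{r/2}}|\nabla\zeta|\lesssim_r\|\nabla\zeta\|_{\Ld^2(B_r)}$. An $H^1$
solution in $B_{1+\delta}\setminus\overline B$ that vanishes on $\partial B$ is
smooth up to $\partial B$, and
$\sup_{B_{1+\delta/2}\setminus B}|\nabla\zeta|
\lesssim\|\nabla\zeta\|_{\Ld^2(B_{1+\delta}\setminus B)}$.
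\item \emph{Mixed norms.} Let $X_s=\Ld^2(Q_L;\Ld^s(\Omega))$. The Riesz
transforms of the torus are bounded on $X_4$, with a norm that depends only on
$d$~\cite{Zi}. An operator with norms $N_2$ on $X_2$ and $N_4$ on $X_4$ has norm
$\lesssim N_2^{1-t}N_4^t$ on $X_s$, where $\frac1s=\frac{1-t}2+\frac t4$ and
$0\le t\le1$~\cite{BP}.
\end{enumerate}

\subsubsection{Extended stress}
The first lemma is deterministic. It lets us test the equation with fields that
are not rigid on the particles.

\begin{lem}\label{lem:stress}
Let $\Pc_L$ be admissible.
\begin{enumerate}[\rm(a)]
\item For each $\zeta\in V$ there is $\Ec\zeta\in V$ such that
$\zeta-\Ec\zeta\in W$ and
$\|\nabla\Ec\zeta\|\lesssim\|\D(\zeta)\|_{\Ld^2(\Ic_L)}$.
\item Let $f,g\in\Ld^2(Q_L)$, and let $\psi\in W$ satisfy
$\int\nabla\psi:\nabla\zeta=\int(f\cdot\zeta+g:\nabla\zeta)$ for all
$\zeta\in W$. Then there is a symmetric matrix field $\tau$, vanishing outside
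$\Ic_L$, such that
\begin{gather}
\int(\nabla\psi+\tau):\nabla\zeta=\int(f\cdot\zeta+g:\nabla\zeta)
\qquad\text{for all }\zeta\in V,\label{eq:stress}\\
\|\tau\|_{\Ld^2(I_n)}\lesssim\|(\nabla\psi,f,g)\|_{\Ld^2(I_n^+)}
\qquad\text{for all }n.\label{eq:tau}
\end{gather}
\end{enumerate}
\end{lem}

Since $\tau$ is symmetric, $\tau:\nabla\zeta$ vanishes wherever $\D(\zeta)$
does. In particular, it vanishes almost everywhere if $\zeta\in W$.

\begin{proof}
Let $\zeta\in H^1(I_n)^d$ be divergence-free, and subtract its
$\Ld^2(I_n)$-projection onto the rigid motions. By Korn's inequality, the
remainder has $H^1$ norm $\lesssim\|\D(\zeta)\|_{\Ld^2(I_n)}$. Extend it to
$H^1_0(I_n^+)^d$ by a fixed bounded linear operator. The divergence of the
extension is supported in the annulus $I_n^+\setminus I_n$ and has mean zero, so
(T1) removes it. We obtain a divergence-free $\Ec_n\zeta\in H^1_0(I_n^+)^d$,
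linear in $\zeta$, with
\[
\D(\Ec_n\zeta)=\D(\zeta)\ \text{ in }I_n,\qquad
\|\Ec_n\zeta\|_{H^1(I_n^+)}\lesssim\|\D(\zeta)\|_{\Ld^2(I_n)}.
\]
A compactly supported divergence-free field has integral zero. Hence
$\Ec=\sum_n\Ec_n$ satisfies~(a).

For~(b), the linear form
$\zeta\mapsto\int(f\cdot\Ec_n\zeta+(g-\nabla\psi):\nabla\Ec_n\zeta)$ is bounded
by $\|\D(\zeta)\|_{\Ld^2(I_n)}$ times the right-hand side of~\eqref{eq:tau}. Let
$\tau|_{I_n}$ be the symmetric field of least $\Ld^2$ norm that represents this
form as $\int_{I_n}\tau:\D(\zeta)$. Then~\eqref{eq:tau} holds, and testing the
equation with $\zeta-\Ec\zeta$ gives~\eqref{eq:stress}.
\end{proof}

\subsubsection{A perturbative annealed estimate}
The next lemma uses only admissibility.

\begin{lem}\label{lem:meyers}
There is $s_0=s_0(d,\delta)>2$ such that $\|Pg\|_{X_s}\lesssim\|g\|_{X_s}$ for
all $2\le s\le s_0$ and all random matrix fields $g\in X_s$.
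\end{lem}

\begin{proof}
Let $K$ be the orthogonal projection of $\Ld^2(Q_L)^{d\times d}$ onto
$\nabla V$. Let $J$ be the orthogonal projection that removes the symmetric part
of a matrix field on $\Ic_L$, and let $T=KJ$. Since $TP=PT=P$, the operator $T$
preserves the orthogonal complement of $\nabla W$ in $\nabla V$. For
$\nabla\zeta$ in this complement, Lemma~\ref{lem:stress}(a) gives
$\|\nabla\zeta\|^2=\int\nabla\zeta:\nabla\Ec\zeta$, and so
$\|\nabla\zeta\|\le C\|\D(\zeta)\|_{\Ld^2(\Ic_L)}$. Therefore
\[
\|T\nabla\zeta\|^2\le\|J\nabla\zeta\|^2
=\|\nabla\zeta\|^2-\|\D(\zeta)\|^2_{\Ld^2(\Ic_L)}\le\theta^2\|\nabla\zeta\|^2
\]
for some $\theta=\theta(d,\delta)<1$. Thus $T^nK-P=T^n(K-P)$ has norm at most
$\theta^n$, and
\[
P=K+\sum_{n\ge0}(T^{n+1}-T^n)K.
\]
(This formula also shows that $P$ depends measurably on $\Pc_L$.) The $n$th term
of the series has norm at most $2\theta^n$ on $X_2$. It has norm at most
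$2C^{n+2}$ on $X_4$, because $J$ is a pointwise contraction and the entries of
$K$ are polynomials in the Riesz transforms. By~(T3), its norm on $X_s$ is
$\lesssim(\theta^{1-t}C^t)^n$. This is summable when $t$ is small.
\end{proof}

\subsubsection{Higher moments}
Set $\e=1$ under \Mix{} and $\e=L^{-2}$ under \Hyp.

\begin{lem}\label{lem:moments}
Let $Y=Y(\Pc_L)$ be bounded. Suppose that
$|Y(\Pc_L')-Y(\Pc_L)|\le\Delta_\ell(x)$ for all admissible $\Pc_L'$ that agree
with $\Pc_L$ outside $B_\ell(x)+L\Z^d$. Suppose that the same holds with
$\Delta^\circ_\ell(x)$ in place of $\Delta_\ell(x)$ when also
$\sharp\Pc_L'=\sharp\Pc_L$. Define
\[
N_s(\ell)=\|\Delta_\ell^\circ\|_{\Ld^s(Q_L)}
+\e^{1/s}\|\Delta_\ell\|_{\Ld^s(Q_L)}.
\]
Then, for all $4\le p<\infty$,
\[
\E|Y-\E Y|^p\lesssim_p\int_0^L\E\big[N_2(\ell)^p+N_p(\ell)^p\big]\,
\pi(\ell)\,d\ell.
\]
\end{lem}

Under \Hyp, the weight in $N_p$ is $L^{-2/p}$ rather than $L^{-1}$. This is what
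the chain rule produces, and it will suffice.

\begin{proof}
Assume $\E Y=0$, and denote the integral on the right by $S$. The variance
inequality and Jensen's inequality give $\E[Y^2]^{p/2}\lesssim_pS$.
Interpolating $\Ld^{p/2}(\Omega)$ between $\Ld^2(\Omega)$ and $\Ld^p(\Omega)$,
we deduce
\[
\E\big[|Y|^{p/2}\big]^2\le\tfrac14\E|Y|^p+C_pS.
\]
Next, $(|a|^{p/2}-|b|^{p/2})^2\lesssim_p|b|^{p-2}|a-b|^2+|a-b|^p$ for all real
$a,b$. The variance inequality for $|Y|^{p/2}$ and Young's inequality thus give
\[
\Var\big[|Y|^{p/2}\big]
\le C_p\int_0^L\E\big[|Y|^{p-2}N_2(\ell)^2+N_p(\ell)^p\big]\pi(\ell)\,d\ell
\le\tfrac14\E|Y|^p+C_pS.
\]
The left-hand sides of these two displays add up to $\E|Y|^p$, which is finite.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sens}}
Write $v=v_g$ and $Y=\int g:\nabla z$. When $z=w$, the noise $\xi$ is kept fixed
as the configuration varies. Define
\[
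a_\ell=1+[(\nabla z,f)]_{\ell+2},\qquad b_\ell=[(\nabla v,g)]_{\ell+2},\qquad
c_\ell=a_\ell b_\ell.
\]

\step1 Sensitivity of $Y$.\\
Fix $x$ and $\ell\le L$, and let $\Pc_L'$ be an admissible configuration that
agrees with $\Pc_L$ outside $B_\ell(x)+L\Z^d$. Primes denote the objects
attached to $\Pc'_L$. With $m=\|f'-f\|+\|f'-f\|_\Hm$, we claim that
\begin{equation}\label{eq:sens}
|Y'-Y|\le\Big|\int(f'-f)\cdot v\Big|+C(1+m)\,c_\ell(x).
\end{equation}
Let $\tau,\tau',\tau_v$ be the stresses of $z,z',v$ given by
Lemma~\ref{lem:stress}. Subtract the equations~\eqref{eq:stress} for $z'$ and
$z$, and test the difference with $z'-z$ and with $v$. Test also the equation
for $v$ with $z'-z$. Since the products $\tau:\nabla z$, $\tau':\nabla z'$,
$\tau:\nabla v$, and $\tau_v:\nabla z$ vanish, we obtain
\begin{align}
\|\nabla(z'-z)\|^2&=\int(f'-f)\cdot(z'-z)+\int\tau':\nabla z
+\int\tau:\nabla z',\label{eq:id1}\\
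Y'-Y&=\int(f'-f)\cdot v-\int\tau':\nabla v+\int\tau_v:\nabla z'.\label{eq:id2}
\end{align}
The four integrands that contain a stress vanish on the particles common to
both configurations. For every other particle, the enlarged ball $I_n^+$ lies in
$B_{\ell+2}(x)$ modulo $L\Z^d$. This ball covers the torus with bounded
multiplicity. Setting $y=\|\nabla(z'-z)\|$, we therefore have
$[(\nabla z',f')]_{\ell+2}(x)\lesssim a_\ell(x)+y+m$. By~\eqref{eq:tau},
identity~\eqref{eq:id1} yields
\[
y^2\lesssim my+a_\ell(x)\big(a_\ell(x)+y+m\big),\qquad\text{hence}\qquad
y\lesssim a_\ell(x)+m.
\]
The last two terms in~\eqref{eq:id2} are then
$\lesssim b_\ell(x)(a_\ell(x)+m)$, which proves~\eqref{eq:sens}.

We now read off majorants for Lemma~\ref{lem:moments}. For $z=w$ we have $f'=f$,
so we may take
\begin{equation}\label{eq:Dw}
\Delta_\ell=\Delta^\circ_\ell=Cc_\ell.
\end{equation}
For $z=u$, the difference $f'-f$ is a signed sum of $O(\lb^d)$ translates of
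$\one_Be$, centered in $B_\ell(x)$. Thus $m\lesssim\lb^d\kappa$, where
$\kappa=1+\|\chi\|_\Hm$. If $\sharp\Pc_L'=\sharp\Pc_L$, we can pair the old and
the new centers in $B_\ell(x)$ and integrate along the segments that join them.
This gives
\[
\Big|\int(f'-f)\cdot\zeta\Big|\lesssim\lb^{d+1}[\nabla\zeta]_{\ell+2}(x)
\qquad\text{for all }\zeta\in H^1_{\rm per}(Q_L)^d,
\]
and in particular $m\lesssim\lb^{d+1}$. For $z=u$ we may therefore take
\begin{equation}\label{eq:Du}
\Delta_\ell=C\lb^d\big([v]_{\ell+2}+\kappa c_\ell\big),\qquad
\Delta_\ell^\circ=C\lb^{d+1}c_\ell.
\end{equation}

\step2 The nonlinear response: proof that, for $p$ large and $s\in\{2,p\}$,
\begin{equation}\label{eq:c}
\E\big[\|c_\ell\|_{\Ld^s(Q_L)}^p\big]^{1/p}\lesssim_p\lb^{2d}M_p(z)\|g\|.
\end{equation}
We have $c_\ell(x)\le c_{\ell+1}(x')$ whenever $|x-x'|\le1$. Hence
$\|c_\ell\|_{\Ld^p(Q_L)}\lesssim\|c_{\ell+1}\|$, and it suffices to treat $s=2$.
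Let $\frac1q+\frac1p=\frac12$, and choose $p_0\ge4$ so that $q\le s_0$ when
$p\ge p_0$. By duality and H\"older's inequality,
\[
\E\big[\|c_\ell\|^p\big]^{2/p}
=\sup_X\int\E\big[a_\ell^2\,(Xb_\ell)^2\big]
\le\sup_X\int\|a_\ell\|_\Lp^2\|Xb_\ell\|_{\Ld^q(\Omega)}^2,
\]
where $X$ runs over the random variables with $\|X\|_{\Ld^q(\Omega)}=1$. By
covering and stationarity, $\|a_\ell(x)\|_\Lp\lesssim_p\lb^dM_p(z)$. Since $X$
is constant in space, $X\nabla v=P(Xg)$. Minkowski's inequality and
Lemma~\ref{lem:meyers} then give
\[
\int\|Xb_\ell\|_{\Ld^q(\Omega)}^2
\le|B_{\ell+2}|\,\|(P(Xg),Xg)\|_{X_q}^2
\lesssim\lb^d\|Xg\|_{X_q}^2=\lb^d\|g\|^2.
\]
This proves~\eqref{eq:c}.

\step3 Conclusion.\\
All powers of $\lb$ are integrable against $\pi$. To prove~\eqref{eq:sw}, apply
Lemma~\ref{lem:moments} for fixed $\xi$ with the majorants~\eqref{eq:Dw},
integrate over $\xi$, and use~\eqref{eq:c}.

Now let $z=u$. The field $\E[\nabla u]$ is constant by stationarity and has
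integral zero, so $\E Y=0$. We apply Lemma~\ref{lem:moments} with the
majorants~\eqref{eq:Du}. Let $s\in\{2,p\}$. By covering,
$\|[v]_{\ell+2}\|_{\Ld^s(Q_L)}\lesssim\lb^d\|[v]_1\|_{\Ld^s(Q_L)}$. In view
of~\eqref{eq:c}, it remains to bound $\e^{1/s}\kappa$ and
$\e^{1/s}\|[v]_1\|_{\Ld^s(Q_L)}$.

In case~(i) we have $\e=1$, and $\kappa\lesssim1$ by~\eqref{eq:chi}. Young's
convolution inequality gives $\|[v]_1\|_{\Ld^s(Q_L)}\lesssim\|v\|$. This
proves~\eqref{eq:su}.

In case~(ii) we have $\e^{1/s}=L^{-2/s}$, and $\kappa\lesssim_pL^{2/s}$
by~\eqref{eq:chi}. Moreover,
\[
\|[v]_1\|_{\Ld^s(Q_L)}\lesssim_pL^{2/s}\|\nabla v\|\le L^{2/s}\|g\|.
\]
For $d=2$ this follows from Jensen's inequality and the rescaled Sobolev
inequality $\|v\|_{\Ld^s(Q_L)}\lesssim_sL^{2/s}\|\nabla v\|$. For $d>2$ it
follows by interpolation between the Poincar\'e bound
$\|[v]_1\|\lesssim L\|\nabla v\|$ and the Sobolev bound
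$\sup[v]_1\lesssim\|v\|_{\Ld^{2d/(d-2)}(Q_L)}\lesssim\|\nabla v\|$. This
proves~\eqref{eq:su} without its last term.\qed

\subsection{Proof of Proposition~\ref{prop:buck}}\label{sec:buck}
Set
\[
H(R)=\int_{B_R}|\nabla z|^2,\qquad h(R)=\|H(R)^{1/2}\|_\Lp,\qquad
F=\|[f]_1(0)\|_\Lp.
\]
Throughout, $4\le R\le L/10$, and $A_R$ denotes the annulus
$B_{3R}\setminus\overline{B_{2R}}$.

\step1 Caccioppoli's inequality: for all $c\in\R^d$ and $0<t\le1$,
\begin{equation}\label{eq:cacc}
H(R)\le t^2\big(H(4R)-H(R)\big)+\frac C{(tR)^2}\int_{A_R}|z-c|^2
+CR^2\int_{B_{4R}}|f|^2.
\end{equation}
Choose $\eta\in C_c^\infty(B_{3R};[0,1])$ with $\eta=1$ on $B_{2R}$ and
$|\nabla\eta|\lesssim1/R$. Use~(T1) on $A_R$ to remove the divergence of
$\eta(z-c)$. This produces $\zeta\in V$, supported in $\overline{B_{3R}}$, with
$\nabla\zeta=\eta\nabla z+\omega$. The error $\omega$ vanishes outside $A_R$ and
satisfies $\|\omega\|\lesssim\beta:=R^{-1}\|z-c\|_{\Ld^2(A_R)}$. Since
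$\tau:\nabla z=0$, equation~\eqref{eq:stress} gives
\[
\int\eta|\nabla z|^2=\int f\cdot\zeta-\int_{A_R}(\nabla z+\tau):\omega.
\]
If $I_n$ meets $A_R$, then $I_n^+\subset B_{4R}\setminus B_R$.
By~\eqref{eq:tau} and Poincar\'e's inequality for $\zeta$, the right-hand side
is therefore
\[
\lesssim R\,\|f\|_{\Ld^2(B_{4R})}\big(\|\eta^{1/2}\nabla z\|+\beta\big)
+\big(H(4R)-H(R)\big)^{1/2}\beta.
\]
Young's inequality gives~\eqref{eq:cacc}.

\step2 Proof that there are $\theta,t\in(0,1)$, depending only on $d$ and
$\delta$, such that
\begin{align}
h(R)&\le\theta\,h(4R)+CR^{1+d/2}F,\label{eq:hole}\\
h(R)&\lesssim R^{d/2}\Big\|\fint_{B_{t^2R}}\nabla z\Big\|_\Lp+R^{1+d/2}F.
\label{eq:avg}
\end{align}
First use~\eqref{eq:cacc} with $t=1$ and $c=\fint_{A_R}z$. Poincar\'e's
inequality on $A_R$ gives
\[
H(R)\le C\big(H(4R)-H(R)\big)+CR^2\int_{B_{4R}}|f|^2.
\]
Add $CH(R)$ to both sides, divide by $1+C$, and take square roots and
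$\Ld^p(\Omega)$ norms. This proves~\eqref{eq:hole}.

Next let $r=t^2R$ and $c=\fint_{B_{3R}}\chi_r*z$. Then
\[
\|z-c\|_{\Ld^2(B_{3R})}\lesssim rH(4R)^{1/2}
+R\,\|\chi_r*\nabla z\|_{\Ld^2(B_{3R})}.
\]
Inserting this in~\eqref{eq:cacc}, and using Minkowski's inequality and
stationarity, we get
\[
h(R)\lesssim t\,h(4R)+t^{-1}R^{d/2}\Big\|\fint_{B_r}\nabla z\Big\|_\Lp
+R^{1+d/2}F.
\]
By covering and stationarity, $h(4R)\lesssim h(R)<\infty$. For $t$ small enough
the first term can thus be absorbed, which proves~\eqref{eq:avg}.

\step3 Conclusion.\\
Let $R=4^{k+1}$, with $k$ so large that $t^2R\ge1$. Suppose first that
$L\ge10R$. The hypothesis and~\eqref{eq:avg} give
$h(R)\le CAM_p(z)+C_{k,p,A}$, where $C$ does not depend on $k$.
Iterating~\eqref{eq:hole} $k$ times, we obtain
\[
M_p(z)\le1+h(4)\le\theta^kh(R)+C_{k,p}\le CA\theta^kM_p(z)+C_{k,p,A}.
\]
Fix $k$ so that also $CA\theta^k\le\frac12$. Since $M_p(z)$ is finite, the
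conclusion follows for $L\ge10R$. For $L<10R$ it follows
from~\eqref{eq:apriori}.\qed

\section{Infinite-volume problem}

It remains to prove the last assertion of Theorem~\ref{th:main}. Let $d>d_*$, so
that $d>2$, and keep $|e|=1$. We write $u_L$ for $u$ and $\tau_L$ for its
stress.

\step1 Bounds on the periodic problem.\\
By~\eqref{eq:stress}, there is a unique $q_L\in\Ld^2(Q_L)$ with mean zero such
that
\begin{equation}\label{eq:full}
-\Div(\nabla u_L+\tau_L)+\nabla q_L=(\one_{\Ic_L}-\lambda_L)e.
\end{equation}
Taking the divergence shows that $\|q_L\|\le\|\tau_L\|+\|\one_{\Ic_L}\|_\Hm$.
For deterministic $h$, both derivatives of $\int h\one_{\Ic_L}$ are
$\lesssim\lb^{d/2}[h]_{\ell+2}(x)$. Either variance inequality therefore gives
$\Var[\int h\one_{\Ic_L}]\lesssim\|h\|^2$. Applied to the Fourier modes, this
yields
\[
\Var[\lambda_L]\lesssim L^{-d},\qquad
\E\|\one_{\Ic_L}\|_\Hm^2\lesssim L^d+\sum_{0<|k|\le1}|k|^{-2}\lesssim L^d.
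\]
Together with~\eqref{eq:grad}, \eqref{eq:vel} and~\eqref{eq:tau}, this shows
that the stationary field $Z_L=(u_L,\nabla u_L,\tau_L,q_L)$ has second moments
bounded uniformly in $L$. Also $\E u_L=0$, by stationarity and $\int u_L=0$.

\step2 Existence.\\
Along a subsequence, $Z_L$ converges weakly in $\Ld^2(\Omega\times B_R)$ for
every $R$. Let $Z=(u,\nabla u,\tau,q)$ be the conditional expectation of the
limit given $\Pc$. By \Hd, $\one_{\Ic_L}\to\one_\Ic$ strongly in the same
spaces. Hence $\E\lambda_L\to\lambda$, and $\lambda_L\to\lambda$ in
$\Ld^2(\Omega)$ by Step~1. The linear relations satisfied by $Z_L$ thus pass to
$Z$. That is, $\tau$ is symmetric and vanishes outside $\Ic$, $\Div u=0$,
$\D(u)=0$ in $\Ic$, and
\begin{equation}\label{eq:limit}
-\Div\big(\sigma(u,q)+\tau\big)=(\one_\Ic-\lambda)e\qquad\text{in }\R^d.
\end{equation}
Moreover $\E u=0$, and the moment bounds on $u_L$ and $\nabla u_L$ persist by
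weak lower semicontinuity.

To see that $Z$ is stationary, let $\Phi$ be a bounded continuous local function
of the configuration, and let $\zeta\in C_c^\infty(\R^d)$. The quantity
\[
\E\Big[\Phi(\Pc_L+y)\int_{\R^d}\zeta(x)Z_L(x-y)\,dx\Big]
\]
does not depend on $y$, so neither does its limit. Since $\Pc$ is stationary,
this says that $Z[\Pc+y]=Z[\Pc](\cdot-y)$ almost surely.

In the fluid, \eqref{eq:limit} reads $-\triangle u+\nabla q=-\lambda e$, and the
solution is smooth up to the particles by~(T2). Test~\eqref{eq:limit} with a
field $\zeta\in C_c^\infty(I_n^+)^d$ that is a rigid motion on $I_n$. Since
$\sigma(u,q)+\tau$ is symmetric, an integration by parts in the fluid gives
\[
(1-\lambda)\,e\cdot\int_{I_n}\zeta
+\int_{\partial I_n}\zeta\cdot\sigma(u,q)\nu=0.
\]
These are the force and torque balances for $(u,q)/(1-\lambda)$. After
subtracting a constant to center the pressure, this pair is the required
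solution.

\step3 Uniqueness.\\
Let $z$ be the difference of the velocities of two infinite-volume solutions. It
is divergence-free and rigid on the particles. It satisfies
$\int_{\R^d}\nabla z:\nabla\zeta=0$ for all compactly supported $\zeta\in H^1$
with the same two properties. The proof of Lemma~\ref{lem:stress} and Steps~1
and~2 of Section~\ref{sec:buck} use only compactly supported test fields and the
stationarity of $\nabla z$. They therefore apply with $f=0$, $p=2$, and any
$R\ge4$. Estimate~\eqref{eq:avg} becomes
\[
\E|\nabla z|^2\lesssim\E\Big|\fint_{B_{t^2R}}\nabla z\Big|^2.
\]
By the mean ergodic theorem, the right-hand side tends to $|\E\nabla z|^2=0$ as
$R\uparrow\infty$. So $z$ is constant in space. As the fluid domain is
connected, so is the difference of the pressures. By ergodicity, a field that is
stationary, centered, and constant in space vanishes. Hence the pressures
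coincide, and so do the velocities if both are stationary and centered. This
completes the proof of Theorem~\ref{th:main}.\qed

\begin{thebibliography}{99}

\bibitem{BP} A.~Benedek and R.~Panzone.
The spaces $L^P$, with mixed norm.
\emph{Duke Math. J.} 28 (1961), 301--324.

\bibitem{CL} R.~E. Caflisch and J.~H.~C. Luke.
Variance in the sedimentation speed of a suspension.
\emph{Phys. Fluids} 28 (1985), 759--760.

\bibitem{CGO} J.~G. Conlon, A.~Giunti, and F.~Otto.
Green's function for elliptic systems: existence and Delmotte--Deuschel bounds.
arXiv:1602.05625.

\bibitem{CS} J.~G. Conlon and T.~Spencer.
Strong convergence to the homogenized limit of elliptic equations with random
coefficients. arXiv:1101.4914.

\bibitem{Du} M.~Duerinckx.
Effective viscosity of random suspensions without uniform separation.
arXiv:2008.13188.

\bibitem{DG1} M.~Duerinckx and A.~Gloria.
Multiscale functional inequalities in probability: concentration properties.
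\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17 (2020), 133--157.

\bibitem{DG} M.~Duerinckx and A.~Gloria.
Sedimentation of random suspensions and the effect of hyperuniformity.
\emph{Ann. PDE} 8 (2022), Paper No.~2. Theorem numbers refer to
arXiv:2004.03240.

\bibitem{DGq} M.~Duerinckx and A.~Gloria.
Quantitative homogenization theory for random suspensions in steady Stokes flow.
arXiv:2103.06414.

\bibitem{DGb} M.~Duerinckx and A.~Gloria.
Batchelor's formula and infrared renormalization for sedimentation.
arXiv:2607.09995.

\bibitem{DO} M.~Duerinckx and F.~Otto.
Higher-order pathwise theory of fluctuations in stochastic homogenization.
arXiv:1903.02329.

\bibitem{FN} J.~Fischer and S.~Neukamm.
Optimal homogenization rates in stochastic homogenization of nonlinear uniformly
elliptic equations and systems. arXiv:1908.02273.

\bibitem{Ga} G.~P. Galdi.
\emph{An introduction to the mathematical theory of the Navier--Stokes
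equations. Steady-state problems.} Second edition, Springer, 2011.

\bibitem{Gl} A.~Gloria.
A scalar version of the Caflisch--Luke paradox.
\emph{Comm. Pure Appl. Math.} 74 (2021), 1403--1452.

\bibitem{GNO} A.~Gloria, S.~Neukamm, and F.~Otto.
A regularity theory for random elliptic operators. arXiv:1409.2678.

\bibitem{Ho} R.~M. H\"ofer.
Convergence of the method of reflections for particle suspensions in Stokes
flows. arXiv:1912.04388.

\bibitem{JO} M.~Josien and F.~Otto.
The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative
stochastic homogenization. arXiv:2005.08811.

\bibitem{KS} D.~L. Koch and E.~S.~G. Shaqfeh.
Screening in sedimenting suspensions.
\emph{J. Fluid Mech.} 224 (1991), 275--303.

\bibitem{Lu} J.~H.~C. Luke.
Convergence of a multiple reflection method for calculating Stokes flow in a
suspension. \emph{SIAM J. Appl. Math.} 49 (1989), 1635--1651.

\bibitem{Me} N.~G. Meyers.
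An $L^p$-estimate for the gradient of solutions of second order elliptic
divergence equations.
\emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{TS} S.~Torquato and F.~H. Stillinger.
Local density fluctuations, hyperuniformity, and order metrics.
\emph{Phys. Rev. E} 68 (2003), 041113.

\bibitem{Zi} F.~Zimmermann.
On vector-valued Fourier multiplier theorems.
\emph{Studia Math.} 93 (1989), 201--222.

\end{thebibliography}
\end{document}
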